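\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Wormholes without a bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all values of the couplings $A^2R$ and $R_{\mu\nu}A^\mu A^\nu$ for which the non-minimal Einstein--Maxwell theory has a static, asymptotically flat electric wormhole on which the coefficient of $R$ stays positive. The solutions are obtained by quadratures. The remaining couplings are excluded with no assumption on spatial symmetry or topology. In a range that we determine, the first coupling alone yields regular wormholes with positive mass at both ends, although it yields no regular Friedmann bounce.
\end{abstract}

\maketitle

\section{Introduction}

A bouncing universe and a traversable wormhole both need gravity to defocus geodesics, and in general relativity this requires a violation of the energy conditions \cite{review,thorne,fsw}. It is natural to ask whether a theory which produces one of them also produces the other. Pinto-Neto, Poulis and Salim \cite{PPS} examined three theories with bounces. They found static wormholes for a non-minimally coupled electromagnetic field and for a negative energy scalar field, and none for a plasma in non-linear electrodynamics.

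Much is now known about the last two cases. The scalar solution belongs to the Ellis--Bronnikov family \cite{EB}, for which there are uniqueness theorems and a sharp bound on the asymptotic data \cite{Yaz,NMT}. The negative result for the plasma extends, in spherical symmetry, to every isotropic fluid \cite{BBS}. The first case is less satisfactory. In that theory, due to Novello and Salim \cite{NS}, the scalar curvature is multiplied by $\Upsilon=1+\lambda A^2$, where $A^2=A_\mu A^\mu$. The wormhole of \cite{PPS} has no electromagnetic field, and $\Upsilon\propto\sqrt{1-r_0/r}$. The effective Newton constant therefore diverges at the throat, and it is negative on the smooth continuation beyond it. Defects of this kind are unavoidable in ghost-free scalar-tensor theories \cite{BS}.

The theory of \cite{NS} belongs to the Hellings--Nordtvedt family \cite{HN,turner}, which has a second coupling $\xi R_{\mu\nu}A^\mu A^\nu$. Wormholes have been found in special sectors of this family. Geng and L\"u \cite{GL} obtained solutions with constant $A_t$ on the line $\xi=-2\lambda$, in which $\Upsilon$ again vanishes at the throat. Zhu and Li \cite{ZL} treated vector fields of constant norm. Closest to the present work, Yang, Mai, Liang and Shao \cite{YMLS} solved the spherical equations with a temporal vector field on the line $\lambda=0$, and found wormhole geometries among the solutions. We claim no priority for existence on that line.

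Here we settle the existence problem for static electric fields in the whole $(\lambda,\xi)$ plane, requiring $\Upsilon>0$ everywhere. In the normalization of section 2, asymptotically flat wormholes exist for all couplings except the two points $(0,0)$ and $(0,4)$ and the region where $\lambda\leqslant-1$ and $\xi^2\leqslant4(1+\lambda)(\xi+3\lambda)$. For these exceptional couplings there are none, whatever their shape, topology or number of ends.

For the theory considered in \cite{PPS}, which has $\xi=0$, the answer is that wormholes exist exactly when $\lambda>-1$ and $\lambda\neq0$. The potential can be made to vanish at one end exactly when $-2/3<\lambda<2$ and $\lambda\neq0$. In that range both masses can be positive, and for weak coupling $\Upsilon$ can be kept uniformly close to one. To our knowledge these are the first vacuum wormholes of this theory with a finite and positive Newton constant.

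The same theory has no Friedmann bounce with $\Upsilon>0$. Hence a regular bounce is not necessary for a regular wormhole. It was shown in \cite{PPS} that a bounce is not sufficient, and we end with a short proof of this which does not use spherical symmetry. The stability of the solutions is not studied here.

\section{Non-minimal coupling and static electric fields}

We use the signature $(-,+,+,+)$ and the convention in which spheres have positive curvature. The Lagrangian is
\begin{equation}
L=\frac{\sqrt{-g}}{16\pi G}\left[(1+\lambda A^2)R+\xi R_{\mu\nu}A^\mu A^\nu-F_{\mu\nu}F^{\mu\nu}\right],\label{L}
\end{equation}
with $F=dA$ and no other matter. For $\xi=0$ it is the Lagrangian of \cite{PPS}, whose potential is our $A_\mu/\sqrt{4\pi G}$ and whose coupling constant is our $4\pi G\lambda$.

A static electric configuration on $\mathbb{R}\times M$ has the form
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j,\qquad A=N\Psi\,dt,\label{ansatz}
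\end{equation}
with $N$, $\Psi$ and $\gamma_{ij}$ independent of $t$. Then $\Upsilon=1-\lambda\Psi^2$. By a \emph{regular wormhole} we mean a smooth solution of this form with the following properties.
\begin{itemize}
\item $M$ is connected and has no boundary. Outside a compact set it consists of finitely many ends, at least two, each diffeomorphic to the exterior of a ball in $\mathbb{R}^3$.
\item At each end $\gamma_{ij}\to\delta_{ij}$, while $N$ and $\Psi$ tend to constants which may depend on the end. The first derivatives of these fields are $o(1/r)$.
\item $N$ and $\Upsilon$ have positive lower bounds.
\end{itemize}
Such a space-time has no horizon. It is geodesically complete, because $\gamma$ is complete and the conserved energy bounds $dt/ds$ and the spatial speed along each affinely parametrized geodesic. For $\xi\leqslant0$ the last condition also makes the coefficient $\Upsilon-\xi\Psi^2$ of the graviton kinetic term positive. For $\xi>0$ we do not impose this further inequality.

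The fields \eref{ansatz} are invariant under time translations, and under $t\to-t$ combined with $A\to-A$. These are symmetries of \eref{L}. Hence the $ti$ components of the metric equation and the spatial components of the vector equation hold identically, and the other equations follow by varying $N$, $\Psi$ and $\gamma_{ij}$. We can thus reduce the theory to three dimensions, as is usually done for minimally coupled fields \cite{BMG}. We have
\[
R=R_\gamma-\frac{2\Delta_\gamma N}{N},\qquad R_{\mu\nu}A^\mu A^\nu=\Psi^2\frac{\Delta_\gamma N}{N},\qquad F^2=-\frac{2|\nabla(N\Psi)|^2}{N^2}.
\]
Up to a divergence, $16\pi GL$ is therefore
\begin{equation}
\sqrt{\gamma}\left[N\Upsilon R_\gamma-2(\xi+2\lambda)\Psi\,\nabla\Psi\cdot\nabla N+\frac{2}{N}|\nabla(N\Psi)|^2\right].\label{L3}
\end{equation}

Let us introduce
\begin{equation}
u=\ln N,\qquad \psi=\frac{\Psi}{\sqrt{\Upsilon}},\qquad W=N\Upsilon,\qquad h_{ij}=W^2\gamma_{ij},
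\end{equation}
so that $\Upsilon=1/(1+\lambda\psi^2)$ and $d\Psi=\Upsilon^{3/2}d\psi$. For $\lambda\geqslant0$ the variable $\psi$ takes all real values. For $\lambda<0$ its range is $|\psi|<\psi_*\equiv|\lambda|^{-1/2}$. From now on, norms and derivatives on $M$ refer to $h$. Using $R_\gamma=W^2(R_h+4\Delta\ln W-2|\nabla\ln W|^2)$ and dropping another divergence, \eref{L3} becomes
\begin{equation}
\sqrt{h}\left[R_h-2h^{ij}\mathcal{G}(\partial_i\Phi,\partial_j\Phi)\right],\qquad \Phi=(u,\psi),\label{sigma}
\end{equation}
where
\begin{eqnarray}
\mathcal{G}&=&(d\ln W)^2-\Upsilon^{-1}\left[(d\Psi+\Psi\,du)^2-(\xi+2\lambda)\Psi\,d\Psi\,du\right]\nonumber\\
&=&(1-\psi^2)\,du^2-2\kappa\Upsilon\psi\,du\,d\psi-\Upsilon^2(1-4\lambda^2\psi^2)\,d\psi^2.\label{G}
\end{eqnarray}
Here and below we use the constants
\begin{equation}
\kappa=1+\lambda-\frac{\xi}{2},\qquad
\delta=\kappa^2-(1+\lambda)(1+4\lambda)=\frac{\xi^2}{4}-(1+\lambda)(\xi+3\lambda).
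\end{equation}
The field equations are the Euler--Lagrange equations of \eref{sigma} for $\Phi$, together with
\begin{equation}
{\rm Ric}_{ij}(h)=2\,\mathcal{G}(\partial_i\Phi,\partial_j\Phi).\label{Ric}
\end{equation}

The analysis depends on the function $D(\psi)=-\det\mathcal{G}$, which we will need in three equivalent forms:
\begin{eqnarray}
D&=&\Upsilon^2\left[(1-\psi^2)(1-4\lambda^2\psi^2)+\kappa^2\psi^2\right]\label{D1}\\
&=&4-3\Upsilon+\delta\,\Upsilon^2\psi^2\label{D2}\\
&=&\Upsilon^2\left\{(1-2|\lambda|\psi^2)^2+\left[\kappa^2-(1-2|\lambda|)^2\right]\psi^2\right\}.\label{D3}
\end{eqnarray}
Wherever $\psi^2\neq1$ we can set $dy=du-\kappa\Upsilon\psi\,d\psi/(1-\psi^2)$. Then
\begin{equation}
\mathcal{G}=(1-\psi^2)\,dy^2-K\,d\psi^2,\qquad K=\frac{D}{1-\psi^2},\label{diag}
\end{equation}
and the equation for $\psi$ reads
\begin{equation}
2K\Delta\psi+\frac{dK}{d\psi}|\nabla\psi|^2=2\psi|\nabla y|^2.\label{eqpsi}
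\end{equation}

\section{Couplings that forbid wormholes}

No spatial symmetry is assumed in this section. We begin with a static form of topological censorship \cite{fsw}, proved by Frankel's second variation argument \cite{Frankel}. On a regular wormhole there is no smooth function $\sigma$ with $\nabla\sigma=o(1/r)$ for which the tensor
\begin{equation}
S\equiv{\rm Ric}(h)-2\,d\sigma^2+2(\Delta\sigma)\,h\label{S}
\end{equation}
is non-negative everywhere.

Suppose there were one. Cut each end at a coordinate sphere so large that $H-2\partial_n\sigma>0$, where $n$ is the outward unit normal and $H$ is the mean curvature. This is possible because $H$ is asymptotic to a positive multiple of $1/r$. What remains is a compact connected manifold with at least two boundary components. In the metric $\bar h=e^{-4\sigma}h$, take a shortest curve among those joining two different components. It is a geodesic which meets the boundary only at its endpoints, and does so orthogonally. Let $v$ be its unit tangent, $s$ its arc length and $f=e^{-\sigma}$. The conformal transformation rules give
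\[
{\rm Ric}(\bar h)=S+2\bar\nabla^2\sigma-2\,d\sigma^2,\qquad \bar H=e^{2\sigma}(H-4\partial_n\sigma),
\]
so that ${\rm Ric}(\bar h)(v,v)=S(v,v)-2f''/f$. We add the second variations of length along $fE_1$ and $fE_2$, where $E_1$ and $E_2$ are parallel orthonormal normals. Integrating by parts,
\begin{eqnarray}
0&\leqslant&\int\left[2f'^2-f^2\,{\rm Ric}(\bar h)(v,v)\right]ds-\sum f^2\bar H\nonumber\\
&=&-\int f^2S(v,v)\,ds-\sum(H-2\partial_n\sigma)<0,
\end{eqnarray}
where the sums run over the two endpoints. This contradiction proves the claim.

The difficulty is to find a suitable $\sigma$, since $\sigma=u$ does not work in general. Suppose that for some $\psi_c$ with $0<\psi_c<1$ we have
\begin{equation}
0<D(\psi)\leqslant1\quad\mbox{for}\quad|\psi|<\psi_c.\label{small}
\end{equation}
On this interval define $T(\psi)=\int_0^\psi\sqrt{K}\,d\psi$. Then $|T|\leqslant\arcsin\psi_c<\pi/2$ and $dT/d\psi$ is bounded. Equations \eref{Ric} and \eref{eqpsi} become
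\begin{equation}
{\rm Ric}(h)=2(1-\psi^2)\,dy^2-2\,dT^2,\qquad \Delta T=\frac{\psi}{\sqrt{K}}|\nabla y|^2.\label{eqT}
\end{equation}
If $|\psi|<\psi_c$ on all of $M$, we take $\sigma=-\ln\cos T$, which has the required decay. As $T$ and $\psi$ have the same sign,
\[
\Delta\sigma=\sec^2T\,|\nabla T|^2+\tan T\,\Delta T\geqslant\sec^2T\,|\nabla T|^2.
\]
Therefore
\begin{equation}
S\geqslant2\sec^2T\left(|\nabla T|^2h-dT^2\right)\geqslant0,
\end{equation}
which is impossible on a wormhole.

Suppose in addition that $D(\psi_c)=0$. Then a solution cannot leave the interval. Indeed, if the open set $\{|\psi|<\psi_c\}$ were neither empty nor all of $M$, it would contain a small ball whose boundary touches its complement at a point $x$. Changing the sign of $A$ and shrinking the ball if necessary, we may assume that $\psi(x)=\psi_c$ and that $\psi>0$ in the ball. By \eref{eqT}, $T$ is subharmonic in the ball, and it is strictly smaller there than at $x$. Hopf's boundary point lemma \cite{GT} says that its outward derivative at $x$ is positive. But $\nabla T=\sqrt{K}\,\nabla\psi$ vanishes at $x$, a contradiction. We have obtained the following criterion.

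\medskip
\noindent\emph{If \eref{small} holds, no regular wormhole has $|\psi|<\psi_c$ everywhere. If also $D(\psi_c)=0$, no regular wormhole has $|\psi|<\psi_c$ at any point.}
\medskip

Consider now $\lambda\leqslant-1$ and $\delta\leqslant0$. Here $\psi_*\leqslant1$. By \eref{D2}, $D$ decreases strictly from $1$ to $-\infty$ as $|\psi|$ goes from $0$ to $\psi_*$. It has a single positive zero $\psi_c<1$, and \eref{small} holds. A wormhole would thus have $|\psi|\geqslant\psi_c$ everywhere. But then $K\leqslant0$ and $1-\psi^2>0$, so \eref{Ric} and \eref{diag} give ${\rm Ric}(h)\geqslant0$. The choice $\sigma=0$ excludes this as well.

Consider next $\lambda=\delta=0$, that is, $\kappa=\pm1$. The point $\xi=0$ is Einstein--Maxwell theory, and $\xi=4$ is the coupling known for its stealth Schwarzschild solution \cite{Fan}. With $\sigma=\kappa u$ and $w=e^{\sigma}\psi$ we get $\mathcal{G}=d\sigma^2-e^{-2\sigma}dw^2$. The equation for $\sigma$ is $\Delta\sigma=e^{-2\sigma}|\nabla w|^2$, and so
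\[
S=2e^{-2\sigma}\left(|\nabla w|^2h-dw^2\right)\geqslant0.
\]
Hence there are no regular wormholes when
\begin{equation}
\lambda=\delta=0,\qquad\mbox{or}\qquad\lambda\leqslant-1\ \mbox{ and }\ \delta\leqslant0.\label{forbidden}
\end{equation}

\section{Couplings that produce wormholes}

We now look for spherical solutions with
\begin{equation}
h=dl^2+(l^2+q^2)\,d\Omega^2,\qquad l=q\tan\tau,\qquad|\tau|<\frac{\pi}{2},\label{h}
\end{equation}
where $q>0$ is arbitrary. For this metric $\Delta\tau=0$ and ${\rm Ric}(h)=-2\,d\tau^2$. In a region where $D\neq0$, a curve $\Phi(\tau)$ therefore solves all the field equations if it is a geodesic of $\mathcal{G}$ with $\mathcal{G}(\dot\Phi,\dot\Phi)=-1$. The dot denotes $d/d\tau$, and we call the range of $\tau$ the length of the geodesic.

If the geodesic is defined on the closed interval $|\tau|\leqslant\pi/2$, then $N$, $\Upsilon$ and $W$ are bounded above and below by positive constants. All fields approach their limits as $1/|l|$, with derivatives of order $l^{-2}$. The result is a regular wormhole, whose areal radius $\sqrt{l^2+q^2}/W$ has a positive minimum. It is thus enough to find a geodesic longer than $\pi$. This kind of criterion is familiar from Euclidean wormholes \cite{AOP} and from the Ellis--Bronnikov family \cite{NMT}.

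Since $\mathcal{G}$ does not depend on $u$, there is a constant of motion
\begin{equation}
P=(1-\psi^2)\,\dot u-\kappa\Upsilon\psi\dot\psi.\label{P}
\end{equation}
The identity $P^2-(1-\psi^2)\,\mathcal{G}(\dot\Phi,\dot\Phi)=D\dot\psi^2$ then gives
\begin{equation}
D\,\dot\psi^2=\psi_m^2-\psi^2,\qquad\psi_m\equiv\sqrt{1+P^2}.\label{master}
\end{equation}
These two equations solve the problem by quadratures. A geodesic can be continued as long as $\psi$ stays in a compact part of its range where $D\neq0$ and $\psi^2\neq1$, because $\dot\psi$ and $\dot u$ are bounded there. At $\psi=\psi_m>1$ it turns around, with $\ddot\psi=-\psi_m/D$. The couplings not covered by \eref{forbidden} fall into four cases.

(i) Let $\lambda>0$, or $\lambda=0$ and $\delta>0$. By \eref{D2}, as $\psi\to\infty$ the function $D$ tends to $4$ or to infinity. Choose $\psi_1>1$ such that $D\geqslant2$ for $\psi\geqslant\psi_1$, and take $\psi_m>\psi_1$. The arc which goes from $\psi_1$ to $\psi_m$ and back has length
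\begin{equation}
2\int_{\psi_1}^{\psi_m}\frac{\sqrt{D}\,d\psi}{\sqrt{\psi_m^2-\psi^2}}\geqslant2\sqrt2\,\arccos\frac{\psi_1}{\psi_m}.
\end{equation}
This exceeds $\pi$ when $\psi_m$ is large.

(ii) Let $\lambda=0$ and $\delta<0$, and take $P=0$. Then $\dot\psi^2=(\psi^2-1)/(|\delta|\psi^2-1)$ is positive and bounded for large $\psi$. A geodesic which starts there with $\dot\psi>0$ has infinite length.

(iii) Let $\lambda<0$ and $\delta>0$. Now $\Upsilon=\psi_*^2/(\psi_*^2-\psi^2)$, and $D$ diverges as a positive multiple of $(\psi_*-\psi)^{-2}$ when $\psi\to\psi_*$. Take $\psi_m>\psi_*$. A geodesic which starts close enough to $\psi_*$ with $\dot\psi>0$ has $d\tau/d\psi\geqslant C/(\psi_*-\psi)$ for some $C>0$. Its length is infinite.

(iv) Let $-1<\lambda<0$ and $\delta\leqslant0$, so that $\psi_*>1$. Choose $\psi_m$ between $1$ and $\psi_*$ with $\Upsilon(\psi_m)\geqslant4$. For $\psi\geqslant\psi_m$ we have $-D\geqslant3\Upsilon-4\geqslant2\Upsilon$. The geodesic has its minimum of $\psi$ at $\psi_m$ and runs towards $\psi_*$ in both directions. Its length is
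\begin{equation}
2\int_{\psi_m}^{\psi_*}\frac{\sqrt{-D}\,d\psi}{\sqrt{\psi^2-\psi_m^2}}\geqslant
\int_{\psi_m}^{\psi_*}\frac{2\sqrt2\,\psi\,d\psi}{\sqrt{(\psi_*^2-\psi^2)(\psi^2-\psi_m^2)}}=\sqrt2\,\pi.
\end{equation}

In every case there is a geodesic longer than $\pi$. Together with section 3, this proves our main result.

\medskip
\noindent\emph{The theory \eref{L} has a regular wormhole if and only if its couplings do not satisfy \eref{forbidden}. When one exists, it can be taken spherically symmetric and of any size.}

\section{Wormholes with a vacuum end}

The Lagrangian is not gauge invariant, so the asymptotic value of $A_\mu$ has physical meaning. We call an end at which $\Psi\to0$ a vacuum end. There the solution approaches the Minkowski vacuum of general relativity.

Suppose first that $|\lambda|>1/2$ and $|\kappa|\leqslant2|\lambda|-1$. By \eref{D3}, $D\leqslant\Upsilon^2(1-2|\lambda|\psi^2)^2$. For either sign of $\lambda$ this bound is at most $1$ on $\psi^2\leqslant1/(2|\lambda|)$, and it vanishes at the endpoint. Hence $D$ has a first positive zero $\psi_c<1$ and \eref{small} holds. The criterion of section 3 excludes a vacuum end, again without any symmetry.

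Suppose instead that $|\kappa|>|1-2|\lambda||$. Then $D>0$ on the whole range of $\psi$, by \eref{D3}. We start a geodesic at $\tau=-\pi/2$ with
\begin{equation}
u=\psi=0,\qquad\dot\psi=\psi_m,\qquad P=-p\,{\rm sgn}\,\kappa,\qquad p>0.\label{data}
\end{equation}
If $\psi=1$ lies in the range, the geodesic must cross it, and there
\begin{equation}
\dot u=\frac{P+\kappa\Upsilon\psi\dot\psi}{1-\psi^2}\label{udot}
\end{equation}
could diverge. On the way out, however, \eref{master} makes $\dot\psi$ a smooth positive function of $\psi$ near $1$. Since $D(1)=\kappa^2\Upsilon^2$, we have $\kappa\Upsilon\dot\psi=p\,{\rm sgn}\,\kappa$ at $\psi=1$. The numerator in \eref{udot} thus vanishes with the denominator, and the crossing is regular.

If $\lambda\geqslant0$ we are in case (i), because $\delta=\kappa^2-1>0$ when $\lambda=0$. If $\lambda<0$, the positivity of $D$ and \eref{D2} force $\delta>0$, and we are in case (iii). For large $p$ the geodesic \eref{data} therefore contains one of the long arcs of section 4. We conclude the following.

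\medskip
\noindent\emph{A regular wormhole with a vacuum end exists if $|\kappa|>|1-2|\lambda||$. None exists if this inequality fails and $|\lambda|>1/2$.}

\section{Coupling to the scalar curvature alone}

We now set $\xi=0$, which is the theory of \cite{NS,PPS}. Then
\begin{equation}
\kappa=1+\lambda,\qquad\delta=-3\lambda(1+\lambda),\qquad D=1+3\lambda^2\Upsilon^2\psi^2(\psi^2-1).\label{D0}
\end{equation}
Condition \eref{forbidden} reduces to $\lambda=0$ or $\lambda\leqslant-1$. The inequality $|1+\lambda|>|1-2|\lambda||$ is equivalent to
\begin{equation}
-\frac23<\lambda<2,\qquad\lambda\neq0,\label{window}
\end{equation}
and every other non-zero $\lambda$ has $|\lambda|>1/2$. Sections 4 and 5 thus decide all cases.

\medskip
\noindent\emph{For $\xi=0$, regular wormholes exist if and only if $\lambda>-1$ and $\lambda\neq0$. Regular wormholes with a vacuum end exist if and only if \eref{window} holds.}
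\medskip

Let us examine the solutions \eref{data} in the range \eref{window}. We take $0<p<p_*$, where $p_*=\infty$ for $\lambda>0$ and $p_*^2=\psi_*^2-1$ for $\lambda<0$. Writing $\psi=\psi_m\cos\chi$ turns \eref{master} into $d\tau=\sqrt D\,d\chi$. The geodesic starts at $\chi=-\pi/2$, turns at $\chi=0$, and returns to $\psi=1$ at $\chi=\arctan p$. On the returning part, \eref{udot} reads
\begin{equation}
\dot u=\frac{p+(1+\lambda)\Upsilon\psi|\dot\psi|}{\psi^2-1}>0,\label{return}
\end{equation}
so $u$ diverges as $\psi\to1$ and the geodesic stops there. Its length is
\begin{equation}
\ell(p)=\int_{-\pi/2}^{\arctan p}\sqrt{D(\psi_m\cos\chi)}\,d\chi.
\end{equation}
This function is continuous, and its limit as $p\to0$ is at most $\pi/2$. As $p\to p_*$ it tends to $2\pi$ for $\lambda>0$, by dominated convergence, and to infinity for $\lambda<0$, by Fatou's lemma. The equation $\ell(p)=\pi$ therefore has a largest root $p_1$. Every $p$ in $(p_1,p_*)$ gives a wormhole.

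The masses follow from $\tau=\pm\pi/2-q/l+O(l^{-3})$ as $l\to\pm\infty$. In units of length, the Keplerian mass, read from $N$, and the ADM mass, read from $\gamma$, are
\begin{equation}
M_\pm=\pm\frac{q}{W}\,\dot u,\qquad M^{\rm ADM}_\pm=\pm\frac{q}{W}\left(\dot u-2\lambda\Upsilon\psi\dot\psi\right),\label{mass}
\end{equation}
evaluated at $\tau=\pm\pi/2$. At the vacuum end both equal $pq>0$, and the electric charge has magnitude $q\sqrt{1+p^2}$. A distant observer on that side sees the mass and charge of an over-extremal Reissner--Nordstr\"om solution.

For $\lambda>0$ we have $D<4$ by \eref{D2}, so the turning point is reached after a length less than $\pi$. The other end then lies on the returning part. By \eref{return} and \eref{mass}, both of its masses are positive for every wormhole in the family. For $\lambda<0$ the same holds when $p$ is slightly above $p_1$. Indeed, as $p$ decreases to $p_1$ the other end approaches the stopping point, where $\dot u\to+\infty$ while $\Upsilon\psi\dot\psi$ stays bounded. Thus \emph{for every coupling in \eref{window} there are regular wormholes with a vacuum end and positive masses at both ends}. In the Ellis--Bronnikov family, by contrast, the two masses vanish or have opposite signs.

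The Newton constant does not have to vary much. Fix $0<\eta<1$ and take $\psi_m^2=\eta/|\lambda|$, so that $|\Upsilon^{-1}-1|\leqslant\eta$ along the geodesic. As $\lambda\to0^\pm$, \eref{D0} gives
\begin{equation}
\ell\to\int_{-\pi/2}^{\pi/2}\left[1+\frac{3\eta^2\cos^4\chi}{(1\pm\eta\cos^2\chi)^2}\right]^{1/2}d\chi>\pi.
\end{equation}
Hence, for all sufficiently small $\lambda\neq0$, there are wormholes with a vacuum end on which $G/\Upsilon$ differs from $G$ by at most the fraction $\eta$.

The potential, on the other hand, cannot be small at all ends. The field equation for $u$ can be written as
\begin{equation}
\nabla\cdot\left(\frac{\nabla Z}{N^2\Upsilon}\right)=0,\qquad Z=N^2\Upsilon(1-\psi^2).
\end{equation}
If $\psi^2<1$ at every end, the minimum principle gives $Z$ a positive lower bound, and so $\sup\psi^2<1$. In the range \eref{window} we have $0<D\leqslant1$ for $\psi^2<1$, and the criterion of section 3 gives a contradiction. Every regular wormhole in this range, spherical or not, therefore has $\psi^2\geqslant1$ at some end. Equivalently,
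\begin{equation}
-A^2\geqslant\frac{1}{1+\lambda}\quad\mbox{at some end}.\label{bound}
\end{equation}
The limit $p\to p_1$ shows that this constant is sharp.

For $\lambda=2$, where there is no vacuum end, the quadratures are elementary. Here $\sqrt D=2-3\Upsilon$ for $\psi>1$. In terms of $U=u+\frac12\ln\Upsilon$, equation \eref{P} with $P=-p$ becomes $(1-\psi^2)\dot U-\psi\dot\psi=-p$. It is integrated with the identity $\sqrt D/(1-\psi^2)=1/(1-\psi^2)-2\Upsilon$. Setting $B^2=3+2p^2$, we find
\begin{eqnarray}
\Upsilon=\frac{1}{1+2(1+p^2)\cos^2\chi},\qquad\Theta\equiv\int_0^\chi\Upsilon\,d\chi=\frac1B\arctan\frac{\tan\chi}{B},\\
\tau=2\chi-3\Theta,\qquad e^U=\frac{e^{2p\Theta}}{p\cos\chi-\sin\chi},
\end{eqnarray}
for $|\chi|<\arctan p$. With $l=q\tan\tau$, the solution is
\begin{eqnarray}
ds^2=\frac1\Upsilon\left\{-e^{2U}dt^2+e^{-2U}\left[dl^2+(l^2+q^2)\,d\Omega^2\right]\right\},\\
A=\sqrt{1+p^2}\,e^U\cos\chi\,dt.
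\end{eqnarray}
The function $\tau(\chi)$ is odd and increasing. For $p\geqslant2$ its limit at $\chi=\arctan p$ exceeds
\[
2\arctan p-\frac{3p}{B^2}\geqslant2\arctan2-\frac{6}{11}>\frac{\pi}{2}.
\]
Both ends are therefore reached inside the allowed interval, and we have a regular wormhole in closed form.

All these wormholes are traversable in the sense of \cite{thorne} if they are large enough. A traveller in radial free fall, with a fixed energy per unit mass greater than $\sup N$, goes from one end to the other. The curvature components in the traveller's frame are bounded and scale as $q^{-2}$, so any prescribed limit on tidal forces is met for large $q$. The proper time between stations at fixed values of $l/q$ is proportional to $q$.

Let us compare this with the cosmology of the same theory. In a Friedmann model with scale factor $a(t)$ and spatial curvature $\epsilon=0,\pm1$, a homogeneous and isotropic potential has $F_{\mu\nu}=0$. The field equations become
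\begin{equation}
\lambda RA_\mu=0,\qquad\Upsilon G_{\mu\nu}+g_{\mu\nu}\square\Upsilon-\nabla_\mu\nabla_\nu\Upsilon=0.
\end{equation}
The first gives $R=0$ wherever $\lambda A_\mu\neq0$. The trace of the second gives $R=0$ on any open set where $\lambda A_\mu=0$. By continuity $R=0$ everywhere. This condition and the $tt$ equation read
\begin{equation}
\frac{d^2a^2}{dt^2}=-2\epsilon,\qquad\Upsilon\left[\left(\frac{da}{dt}\right)^2+\epsilon\right]+a\frac{da}{dt}\frac{d\Upsilon}{dt}=0.
\end{equation}
A strict minimum of $a$ requires $\epsilon=-1$, and then $\Upsilon=0$ at the minimum. This is the bounce of \cite{NS}. Hence \emph{the theory has no Friedmann bounce with $\Upsilon>0$}, for any $\lambda$.

\section{Non-linear electrodynamics}

The opposite situation occurs in general relativity with the averaged magnetic plasma of \cite{NED}, which does produce a bounce. This source is a perfect fluid with density and pressure
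\begin{equation}
\rho=\frac X2(1-8\alpha X),\qquad\Pi=\frac X6(1-40\alpha X),
\end{equation}
where $X$ is the mean squared magnetic field and $\alpha>0$. Spherical wormholes were excluded in \cite{PPS,BBS}. An elementary argument removes the symmetry assumption.

In any static configuration, hydrostatic equilibrium reads $N\,d\Pi+(\rho+\Pi)\,dN=0$. Since
\[
d\left[N^4X(1-16\alpha X)^4\right]=6N^3(1-16\alpha X)^3\left[N\,d\Pi+(\rho+\Pi)\,dN\right],
\]
the quantity $N^4X(1-16\alpha X)^4$ is constant on $M$. At an asymptotically flat end, where $\rho$ and $\Pi$ tend to zero, we have $X\to0$, so the constant vanishes. Then $X$ can only take the values $0$ and $1/(16\alpha)$, and continuity gives $X\equiv0$. The space-time is a vacuum, which is the case $\lambda=\xi=0$, $A=0$ of section 3. Hence this source supports no static asymptotically flat wormhole of any shape.

\section{Conclusion}

We have determined exactly which couplings of the Lagrangian \eref{L} allow static electric wormholes with $\Upsilon>0$. They exist unless \eref{forbidden} holds, and in that case giving up spherical symmetry or changing the topology does not help.

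In the theory of \cite{NS,PPS}, the zero of $\Upsilon$ at the throat can be avoided once an electric field is present. In the range \eref{window} the wormholes open into the ordinary vacuum and can have positive mass on both sides. The price is the large potential \eref{bound} at another end. The zero of $\Upsilon$ at a Friedmann bounce cannot be avoided. Together with the plasma of section 7, this shows that a regular bounce is neither necessary nor sufficient for a regular static wormhole.

Some questions remain. Our negative results for \eref{L} concern the electric configurations \eref{ansatz}, and not potentials with spatial components. For $\xi\neq0$, we have not decided whether a vacuum end is possible in the region $|\kappa|\leqslant1-2|\lambda|$. Finally, a positive Newton constant does not imply stability. These theories are known to have ghosts or strongly coupled modes on some backgrounds \cite{ghost}, and the perturbations of the present solutions have yet to be analysed.

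\end{document}
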